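\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}

\title{Abundance and robustness of bound states in the continuum\\ for nonlocal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how common bound states in the continuum (BICs) are among nonlocal potentials, and how robust they can be made.
For the first question, we classify all separable unitarily invariant classes of compact potentials, using the translation invariant notion of measure zero.
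In every class but one, and in particular for square integrable kernels $V(r,r')$, almost every potential has infinitely many bound states at negative energies and a purely absolutely continuous spectrum at positive energies.
The exception is the class of all compact potentials, where bound states of either sign are neither negligible nor almost sure.
For the second question, we design a potential that supports prescribed BICs and withstands a prescribed random compact perturbation, without symmetry or retuning.
Exact BICs survive with probability one. For weak noise they stay close to the prescribed ones with probability arbitrarily close to one.
No such design exists for all noises within any smaller class.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A normalizable state can exist at a positive energy, as von Neumann and Wigner found in 1929 \cite{vNW}.
Such a bound state in the continuum (BIC) has usually been regarded as the result of fine tuning.
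Kurino and Takayanagi \cite{KT} recently showed how to construct a nonlocal Hermitian potential with any prescribed BIC.
Since the sign of the eigenenergy is free in their construction, they concluded that BICs and negative energy bound states are equally common among Hermitian potentials.
From this they inferred that BICs survive small perturbations.
Their argument is a one-to-one correspondence, and it involves no measure on the set of potentials.

Other results point in the opposite direction.
Under a limiting absorption principle, embedded eigenvalues are removed by generic perturbations \cite{AHS}.
Under further assumptions, the small perturbations that preserve one form a manifold of positive codimension \cite{AHM}.
In recent work on photonic structures, a BIC is robust if it is protected by symmetry or can be recovered by retuning parameters \cite{LuZhou}.
These theories do not reach a general square integrable kernel $V(r,r')$, for which scattering theory breaks down.
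Among such kernels, those with a \emph{complete} set of bound states are dense \cite{Kato,Kuroda}, while those with a purely singular continuous spectrum at positive energies are generic in the sense of Baire \cite{Simon95}.
Neither fact tells us what happens with probability one.
For embedded eigenvalues, Baire category and probability can give opposite answers even in a one-parameter family \cite{SW,Gordon}.

In this work we settle the question in the sense of measure, using the standard extension of ``Lebesgue almost every'' to infinite dimensions \cite{Christensen,HSY}.
We obtain three results.
\begin{itemize}
\item \emph{Robust design} (Theorem \ref{thm:robust}).
Given finitely many BICs and the probability law of a compact noise, we construct a potential that supports these BICs and still has exact BICs after the noise is added.
This extends the construction of Ref.~\cite{KT} from an exactly known Hamiltonian to one with a random error.
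\item \emph{Universal noise} (Theorem \ref{thm:noise}).
Given any decay rate for singular values, however slow, one arbitrarily weak noise almost surely removes all BICs and all singular continuous spectrum from each potential that obeys this rate.
\item \emph{Classification} (Theorem \ref{thm:class}).
In every unitarily invariant class but one, almost no potential has a BIC and almost every potential has negative energy bound states.
The two kinds of bound states are on the same footing only in the class of all compact potentials.
\end{itemize}

The paper is arranged as follows.
Section \ref{sec:setting} fixes the classes of potentials and the meaning of ``almost every''.
In Sect.~\ref{sec:robust} we design potentials with robust BICs, and in Sect.~\ref{sec:noise} we design the universal noise.
Section \ref{sec:generality} combines the two designs into the classification.
Section \ref{sec:discussion} discusses optimality and existing theories, and Sect.~\ref{sec:summary} is a summary.
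The known results that we use are stated as (R1)--(R5) in Appendix \ref{app:known}.

\section{General setting}
\label{sec:setting}

As in Ref.~\cite{KT}, we study $H_0+V$ in a fixed partial wave, with $H_0=k^2$.\footnote{All arguments below apply without change to $H_0=-\nabla^2$ on $L^2(\RR^d)$.}
A \emph{potential} is a bounded Hermitian operator, and a \emph{BIC} is a normalizable eigenstate with positive energy.
We write $\|\cdot\|$ for the operator norm, $P_H(B)$ for the spectral projection of $H$ on a Borel set $B$, and $|B|$ for Lebesgue measure.
For compact $V$, the essential spectrum of $H_0+V$ is $[0,\infty)$ by (R2).

We say that a Hamiltonian has \emph{property} (AC) if its spectrum in $[0,\infty)$ is purely absolutely continuous.
Such a Hamiltonian has no BIC.

\subsection{Classes of potentials}

Take a unitarily invariant norm $\|\cdot\|_\VV$ on the finite rank operators, equal to one on projections of rank one.
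We call the completion $\VV$ of the Hermitian finite rank operators an \emph{invariant class}.
It is a real separable Banach space of compact potentials.
Its norm is a monotone function of the singular values $s_1(V)\ge s_2(V)\ge\cdots$, and it lies between the operator norm and the trace norm \cite{TraceIdeals}.

The main examples are the classes $\VV_p$ with norm $(\sum_j s_j^p)^{1/p}$.
Thus $\VV_1$ is the trace class, $\VV_2$ consists of the Hermitian kernels with
\[
\int_0^\infty\! r^2{\rm d}r\int_0^\infty\! r'^2{\rm d}r'\,|V(r,r')|^2<\infty ,
\]
and $\VV_\infty$ consists of all compact potentials, with the operator norm.

Let $\Phi(j)$ be the norm of a projection of rank $j$.
Monotonicity gives $\Phi(j)s_j(V)\le\|V\|_\VV$, and also $\|V\|_\VV\le\Phi(j)\|V\|$ when $V$ has rank $j$.
A bounded $\Phi$ therefore means $\VV=\VV_\infty$.
Hence
\begin{equation}
\VV\neq\VV_\infty\quad\Longrightarrow\quad
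s_j(V)\le\frac{\|V\|_\VV}{\Phi(j)}\ \ \text{for all }V\in\VV,\quad\text{with }\Phi(j)\to\infty .
\label{eq:rate}
\end{equation}

\subsection{Null sets}

A Borel subset $\mathbb{A}$ of a separable Banach space $\VV$ is \emph{null} (Haar null, or shy) if there is a Borel probability measure $\mu$ on $\VV$ such that
\begin{equation}
\mu\{U:\ V+U\in\mathbb{A}\}=0\qquad\text{for every }V\in\VV .
\label{eq:null}
\end{equation}
We call a random potential $U$ with law $\mu$ a \emph{noise}.
A property holds for \emph{almost every} $V$ if it fails only on a null set.
Translates and countable unions of null sets are null, and a nonempty open set is never null.
In finite dimensions, null means Lebesgue measure zero \cite{Christensen,HSY}.
The spectral properties considered below define Borel sets by (R4).

We need two elementary facts.
First, every Borel probability measure on $\VV$ is carried by an increasing union of compact sets $K_1\subset K_2\subset\cdots$, where $\mu(K_1)$ can be taken arbitrarily close to one.
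Second, let $K\subset\VV_\infty$ be compact, let the projections $Q_n$ tend strongly to zero, and let $u_n$ be orthonormal.
Then
\begin{equation}
\sup_{U\in K}\|Q_nU\|\to0,\qquad \sup_{U\in K}\|Uu_n\|\to0 .
\label{eq:uniform}
\end{equation}
This holds for a single compact $U$, and it extends to $K$ by covering $K$ with finitely many small balls.

\subsection{Potential with prescribed bound states}

\begin{lemma}
\label{lem:prescribe}
Let $H$ be self-adjoint, let $f_n$ be finitely or infinitely many orthonormal states in its domain, and let $\omega_n$ be real with $\sum_n\|(H-\omega_n)f_n\|<\infty$.
Then there is $S\in\VV_1$ such that $(H+S)f_n=\omega_nf_n$ for all $n$.
\end{lemma}

\begin{proof}
Put
\[
P=\sum_n\kb{f_n}{f_n},\qquad R=\sum_n(\omega_n-H)\kb{f_n}{f_n},\qquad S=R+R^\dagger-PR .
\]
The series for $R$ converges in trace norm.
The operator $PR=PRP$ has the Hermitian matrix $\omega_n\delta_{mn}-\langle f_m|H|f_n\rangle$.
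Thus $S$ is Hermitian and $R^\dagger P=PR$, which gives $SP=R$.
\end{proof}

For $H=H_0$ and finitely many states, $R$ is the operator $V_{\rm B}$ of Ref.~\cite{KT}.
In that case the lemma restates their result that any orthonormal states in the domain of $H_0$ can be made BICs at any positive energies.

\section{Potential with robust BIC}
\label{sec:robust}

We start from any $V_0\in\VV_\infty$ with orthonormal BICs at distinct energies,
\[
(H_0+V_0)\phi_i=E_i\phi_i,\qquad i=1,\dots,N .
\]
We choose $\Delta>0$ so that the \emph{windows} $(E_i-\Delta,E_i+\Delta)$ are disjoint subsets of $(0,\infty)$.
We also choose an open set $I\subset\RR$ that contains the windows, for example their union or $I=\RR$.
Let $\KK=\Ran P_{H_0+V_0}(\RR\setminus I)$.

\begin{theorem}
\label{thm:robust}
Let $\mu$ be any Borel probability measure on $\VV_\infty$, and let $0<\eta\le1/2$.
There is $V\in\VV_\infty$ with $\|V-V_0\|\le2\Delta$ and the following properties.
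\begin{itemize}
\item[\rm(a)] $V-V_0$ vanishes on $\phi_1,\dots,\phi_N$ and on $\KK$.
Thus $H_0+V$ has the prescribed BICs, and it retains all states of $H_0+V_0$ with energies outside $I$.
\item[\rm(b)] For $\mu$-almost every $U$, the spectrum of $H_0+V+U$ in $I$ is pure point.
In particular, its BIC energies are dense in $I\cap(0,\infty)$.
\item[\rm(c)] Outside a set of $\mu$-measure at most $\eta$, every $U$ with $\|U\|\le\Delta/4$ admits normalized BICs $\phi_i^U$ of $H_0+V+U$, with energies $E_i^U$, such that
\begin{equation}
|E_i^U-E_i|\le\|U\|+\eta\Delta,\qquad
\|\phi_i^U-\phi_i\|\le\frac{3\|U\|}{\Delta}+\eta,\qquad i=1,\dots,N.
\label{eq:close}
\end{equation}
\end{itemize}
\end{theorem}

The potential $V$ depends on the law of the noise and not on its realization.
No independence, symmetry or decay rate is required of $\mu$.

\subsection{Design of potential}
\label{sec:design}

With $\kappa=\eta/(13N)$, we introduce three sequences of energies,
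\begin{equation}
\delta_m=2^{-m}\Delta,\qquad\gamma_m=\kappa\,4^{-m}\Delta,\qquad\varepsilon_m=\kappa^2\,8^{-m}\Delta,\qquad m\ge1 .
\label{eq:scales}
\end{equation}
They satisfy $\gamma_m/\delta_m=\varepsilon_m/\gamma_m=\kappa2^{-m}$.
The idea is to sort the states by how weakly the noise couples to them.
States with coupling at most $\varepsilon_m$ are then placed on an energy lattice with the much larger spacing $\delta_m$.
We proceed in three steps.

\begin{enumerate}
\item[(i)] \emph{Diagonalization.}
The orthogonal complement of $\KK\oplus\Span\{\phi_i\}$ reduces $H_0+V_0$.
It has infinite dimension because $I$ meets the essential spectrum.
By (R1), there is a compact Hermitian $Y$ acting on this complement, with $\|Y\|\le\Delta/2$, such that the complement has an orthonormal basis $\{e_j\}_{j>N}$ with
\[
(H_0+V_0+Y)e_j=d_je_j .
\]
We put $e_i=\phi_i$ for $i\le N$.

\item[(ii)] \emph{Shells.}
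Choose increasing compact sets $K_m$ with $\mu(K_1)\ge1-\eta/2$ and $\mu(\bigcup_mK_m)=1$.
By Eq.~(\ref{eq:uniform}), there are integers $N<n_1<n_2<\cdots$ such that the projection $P_m$ onto $\KK\oplus\Span\{e_j:j\le n_m\}$ satisfies
\begin{equation}
\|(1-P_m)U\|\le\varepsilon_m\qquad\text{for all }U\in K_m .
\label{eq:tail}
\end{equation}
We call the indices $N<j\le n_1$ the \emph{core}, and the indices $n_m<j\le n_{m+1}$ the $m$th \emph{shell}.

\item[(iii)] \emph{Rearrangement of levels.}
In the core, we move each $d_j$ that lies in a window to a nearest end point of that window, and we leave the other levels alone.
In the $m$th shell, we round $d_j$ to the nearest point of the lattice
\[
\Lambda_m=\theta_m+\delta_m\mathbb{Z},\qquad0\le\theta_m<\delta_m ,
\]
rounding upward in case of a tie.
Calling the new levels $\tilde d_j$, we define
\begin{equation}
D=H_0+V_0+Y+\sum_{j>N}(\tilde d_j-d_j)\kb{e_j}{e_j},\qquad
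X=\sum_{j>N}\lambda_jx_j\kb{e_j}{e_j}.
\end{equation}
Here $0\le\lambda_j\le1$, while $x_j=\varepsilon_1$ in the core and $x_j=\varepsilon_m$ in the $m$th shell.
The potential $V$ is defined by
\begin{equation}
H_0+V=D+X .
\end{equation}
\end{enumerate}

Both $\tilde d_j-d_j$ and $x_j$ tend to zero, so $V$ is compact.
Moreover $\|V-V_0\|\le\Delta/2+\Delta+\varepsilon_1\le2\Delta$, and point (a) holds by construction.
It remains to choose the parameters $\theta=(\theta_m)$ and $\lambda=(\lambda_j)$.
We draw them independently and uniformly, and we show that (b) and (c) then hold together with positive probability.

\subsection{Derivation of point (b)}
\label{sec:pointb}

Fix $\theta$, a potential $U\in\bigcup_mK_m$, an index $j>N$, and all $\lambda_l$ with $l\ne j$.
Let $U'$ be $U+X$ with $\lambda_j$ set to zero.
By Eq.~(\ref{eq:tail}), $\|(1-P_m)U'\|\le2\varepsilon_m$ for all large $m$.

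First, we exclude resonant energies.
In an interval of length $L$, the energies within $\gamma_m$ of $\Lambda_m$ have measure at most $2\gamma_m(L/\delta_m+3)$, which is summable in $m$.
By the Borel--Cantelli lemma, almost every $E\in I$ satisfies $\dist(E,\Lambda_m)\ge\gamma_m$ for all large $m$.
Removing a countable set, we may also assume that $E$ is an eigenvalue of neither $D$ nor $D+U'$.

Second, we solve $(D+U'-E)\psi=e_j$ for such an $E$.
Each $P_m$ commutes with $D$.
The spectrum of $D$ on $\KK$ lies outside $I$, so $D-E$ has a bounded inverse on each $\Ran P_m$.
Define
\begin{equation}
C=(D-E)^{-1}P_1U'+\sum_{m\ge1}(D-E)^{-1}(P_{m+1}-P_m)U' .
\label{eq:C}
\end{equation}
Every term is compact, and for large $m$ the $m$th term has norm at most $2\varepsilon_m/\gamma_m=2\kappa2^{-m}$.
Hence $C$ is compact.
Since $D$ is closed, $C$ maps into the domain of $D$ and $(D-E)C=U'$.

If $(1+C)\chi=0$, then $\chi$ is in the domain of $D$ and $(D+U'-E)\chi=0$, so $\chi=0$.
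By the Fredholm alternative, there is therefore a state $\psi$ with
\[
\psi+C\psi=(\tilde d_j-E)^{-1}e_j .
\]
This $\psi$ lies in the domain of $D$, and applying $D-E$ gives $(D+U'-E)\psi=e_j$.

We have shown that $e_j\in\Ran(D+U'-E)$ for almost every $E\in I$.
By (R3)(b), for almost every $\lambda_j$ the spectral measure of $e_j$ for $H=D+X+U$ is pure point in $I$.
By Fubini's theorem, for almost every $(\theta,\lambda)$ and then $\mu$-almost every $U$, this holds for all $j>N$ at once.

Third, we show that such an $H$ has no continuous spectral subspace in $I$.
Take $E$ and $\rho>0$ with $(E-3\rho,E+3\rho)\subset I$.
Let $\mathcal C$ be the continuous spectral subspace of $H$ for $[E-\rho,E+\rho]$.
It is orthogonal to all $e_j$ with $j>N$.
If $\mathcal C\neq\{0\}$, it has infinite dimension, and so does its subspace orthogonal to $\phi_1,\dots,\phi_N$.
This subspace lies in $\KK$.
By compactness, it contains a unit vector $\chi$ with $\|(X+U)\chi\|\le\rho$.
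Then
\[
3\rho\le\|(D-E)\chi\|\le\|(H-E)\chi\|+\rho\le2\rho ,
\]
which is impossible.
Countably many such intervals $[E-\rho,E+\rho]$ cover $I$.
Hence (b) holds for almost every $(\theta,\lambda)$.

\subsection{Derivation of point (c)}
\label{sec:pointc}

Fix $\lambda$, an index $i\le N$, and $U\in K_1$ with $\|U\|\le\Delta/4$.
Now let $U'=U+X$, so that $\|(1-P_m)U'\|\le2\varepsilon_m$ for every $m$.
We follow one eigenvalue through the truncated Hamiltonians
\[
M_m=P_m(D+U')P_m\qquad\text{on }\Ran P_m .
\]
Note that $M_m$ depends on $\theta$ only through $\theta_1,\dots,\theta_{m-1}$.

On $\Ran P_1$, the operator $D$ has the simple eigenvalue $E_i$ at distance at least $\Delta$ from the rest of its spectrum.
Also $\|U'\|\le\|U\|+\varepsilon_1\le\Delta/3$.
By (R5), $M_1$ has a simple eigenvalue $a_1$, isolated by at least $\Delta/3\ge\gamma_1$, and a normalized eigenstate $\psi_1$ with
\begin{equation}
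|a_1-E_i|\le\|U\|+\varepsilon_1,\qquad\|\psi_1-\phi_i\|\le3(\|U\|+\varepsilon_1)/\Delta .
\label{eq:first}
\end{equation}

Suppose that $M_m\psi_m=a_m\psi_m$, where $a_m$ is simple, isolated by at least $\gamma_m$, and determined by $\theta_1,\dots,\theta_{m-1}$.
We stop if $\dist(a_m,\Lambda_m)<\gamma_m$.
Given $\theta_1,\dots,\theta_{m-1}$, this has probability $2\gamma_m/\delta_m=2\kappa2^{-m}$.

If we do not stop, $a_m$ is still simple and isolated by at least $\gamma_m$ for the direct sum of $M_m$ and the restriction of $D$ to the $m$th shell.
The operator $M_{m+1}$ differs from this direct sum by at most
\[
\|U'-P_mU'P_m\|\le4\varepsilon_m\le\gamma_m/3
\]
in norm.
Hence (R5) gives a simple eigenvalue $a_{m+1}$ of $M_{m+1}$, isolated by at least $\gamma_m/3\ge\gamma_{m+1}$, and a normalized eigenstate with
\begin{equation}
|a_{m+1}-a_m|\le4\varepsilon_m,\qquad\|\psi_{m+1}-\psi_m\|\le12\varepsilon_m/\gamma_m=12\kappa2^{-m}.
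\label{eq:step}
\end{equation}

With probability at least $1-2\kappa$ we never stop.
Then $a_m$ converges to some $E_i^U$, and $\psi_m$ converges to a unit vector $\phi_i^U$.
We have
\[
(D+U'-a_m)\psi_m=(1-P_m)U'\psi_m\to0 .
\]
Since $D+U'=H_0+V+U$ is closed, $\phi_i^U$ is an exact eigenstate with energy $E_i^U$.
Summing Eqs.~(\ref{eq:first}) and (\ref{eq:step}) gives
\[
|E_i^U-E_i|\le\|U\|+\kappa^2\Delta,\qquad\|\phi_i^U-\phi_i\|\le3\|U\|/\Delta+13\kappa .
\]
This implies Eq.~(\ref{eq:close}), and $E_i^U>0$ because $E_i\ge\Delta$.

Before averaging, we note that the pairs $(V,U)$ with $\|U\|\le\Delta/4$ that admit eigenstates obeying Eq.~(\ref{eq:close}) form a closed set.
Indeed, along a convergent sequence of such pairs we may assume that the energies converge and that the eigenstates converge weakly to some $\chi$.
Then $\chi$ solves the limiting eigenvalue equation and $\|\chi\|\le1$.
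Moreover ${\rm Re}\langle\phi_i|\chi\rangle\ge1-q^2/2>0$, where $q=3\|U\|/\Delta+\eta\le5/4$.
Normalizing $\chi$ does not decrease this overlap, so Eq.~(\ref{eq:close}) holds in the limit.

We may therefore apply Fubini's theorem.
Consider the set of $U\in K_1$ with $\|U\|\le\Delta/4$ for which Eq.~(\ref{eq:close}) fails.
Its $\mu$-measure, averaged over $(\theta,\lambda)$, is at most $2N\kappa<\eta/2$.
This measure is thus below $\eta/2$ for a set of $(\theta,\lambda)$ of positive probability.
We pick $(\theta,\lambda)$ in that set for which (b) also holds.
The complement of $K_1$ adds at most $\eta/2$ to the exceptional set, and Theorem \ref{thm:robust} is proved. \qed

\subsection{Comment}

For bounded $I$, the noise may also contain a local part $U(r)$ that is continuous on $[0,\infty)$ and vanishes at infinity.
Such noises lie in a separable Banach space of bounded operators for which $U(H_0+1)^{-1}$ is compact.
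They leave the essential spectrum unchanged.
We used the compactness of $U$ in three places, and this weaker property suffices in each.
In step (ii), $\Ran(1-P_m)$ lies in $\Ran P_{H_0+V_0}(I)$, and $P_{H_0+V_0}(I)U$ is compact.
In Eq.~(\ref{eq:C}), each term is a bounded operator times the compact operator $(D+{\rm i})^{-1}U'$.
At the end of Sect.~\ref{sec:pointb}, $UP_H([E-\rho,E+\rho])$ is compact.

\section{Potential without BIC}
\label{sec:noise}

We now reverse the roles.
The noise is fixed first, and it has to remove the BICs of a potential that is not known in advance.

\begin{theorem}
\label{thm:noise}
Let $\VV\ne\VV_1$ be an invariant class, let $\sigma>0$, and let $\tau_j$ be any positive sequence tending to zero.
There is a noise $U\in\VV$ with $\|U\|_\VV\le\sigma$ and the following property.
For every $V\in\VV_\infty$ with $s_j(V)=O(\tau_j)$, the Hamiltonian $H_0+V+U$ almost surely has property {\rm(AC)}.
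\end{theorem}

The difficulty is that $H_0+V$ may have no continuum into which a BIC could decay.
The noise must first create one.

We say that a self-adjoint $H$ has a \emph{full continuum} if $P_H(B)\neq0$ for every Borel set $B\subset(0,\infty)$ with $|B|>0$.
The singular part of $H$ is carried by a set of Lebesgue measure zero, so this is a property of the absolutely continuous part alone.
By (R2), it is unchanged by trace class perturbations.

\subsection{Step (i) -- decay into a full continuum}

Take an orthonormal basis $\{b_j\}$ and numbers $c_j>0$ with $\sum_jc_j\le1$.
Let $g=\sum_jc_j\xi_jb_j$, where the $\xi_j$ are independent and uniform on $[-1,1]$.
Let $g_n$ be copies of $g$ and let $t_n$ be uniform on $[0,1]$, all mutually independent.
We define
\begin{equation}
Z=\sum_{n\ge1}2^{-n}t_n\kb{g_n}{g_n}.
\label{eq:Z}
\end{equation}
Its trace norm is at most $(\sum_jc_j)^2$, which can be made as small as we like.

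\begin{lemma}
\label{lem:decay}
If $H$ has a full continuum, then $H+Z$ almost surely has property {\rm(AC)}.
\end{lemma}

\begin{proof}
Let $H'$ be a fixed operator with a full continuum.
Represent it as multiplication by $E$ on a direct integral of nonzero spaces with respect to a finite measure $\nu$.
For $\nu$-almost every $E$, we have $\sum_jc_j\|b_j(E)\|<\infty$, and $b_j(E)\ne0$ for some $j$ because the basis is complete.
Given the other $\xi_l$, at most one value of this $\xi_j$ makes $g(E)$ vanish.
By Fubini's theorem, almost surely $g(E)\neq0$ for $\nu$-almost every $E$.
The spectral measure of $g$ then gives positive weight to every $B\subset(0,\infty)$ with $|B|>0$.
Hence its absolutely continuous part has a positive density almost everywhere on $[0,\infty)$.

Now fix $n$ and condition on all terms of Eq.~(\ref{eq:Z}) except the $n$th.
The sum $H'$ of $H$ and these terms has a full continuum.
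By the preceding paragraph and (R3)(a), the spectral measure of $g_n$ for $H+Z$ is almost surely absolutely continuous on $[0,\infty)$.
Thus, almost surely, the singular subspace of $H+Z$ for $[0,\infty)$ is orthogonal to every $g_n$.

Each $c_jb_j$ lies in the support of the law of $g$, so it is almost surely a limit point of the $g_n$.
The $g_n$ therefore span a dense subspace, and the singular subspace is zero.
\end{proof}

\subsection{Step (ii) -- states that the potential hardly affects}

\begin{lemma}
\label{lem:states}
Let $\omega_n\ge0$ $(n\ge1)$ be given.
For an orthonormal sequence $f_n$, consider the condition
\begin{equation}
\|(H_0+V-\omega_n)f_n\|\le8^{-n}\qquad\text{for all large }n .
\label{eq:quiet}
\end{equation}
\begin{itemize}
\item[\rm(a)] Given $\tau_j\to0$, there is a random orthonormal sequence in the domain of $H_0$ such that, for each $V\in\VV_\infty$ with $s_j(V)=O(\tau_j)$, Eq.~{\rm(\ref{eq:quiet})} holds almost surely.
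\item[\rm(b)] Given increasing compact sets $K_m\subset\VV_\infty$, there is a fixed orthonormal sequence in the domain of $H_0$ for which Eq.~{\rm(\ref{eq:quiet})} holds for every $V\in\bigcup_mK_m$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $f_n$ in the infinite-dimensional space $\mathcal L_n=\Ran P_{H_0}([\omega_n,\omega_n+16^{-n}])$.
Then $\|(H_0-\omega_n)f_n\|\le16^{-n}$.

For (a), choose $N_n$ so large that $N_n^{-1}\sum_{j\le N_n}\tau_j^2\le256^{-n}$.
For $n=1,2,\dots$ in turn, choose orthonormal vectors $u_{n,1},\dots,u_{n,N_n}\in\mathcal L_n$ orthogonal to the finitely many vectors chosen before.
Let $f_n$ be one of these $N_n$ vectors, drawn uniformly and independently for each $n$.
If $s_j(V)\le c\tau_j$, Ky Fan's maximum principle for $V^2$ gives
\begin{equation}
\mathbb{E}\|Vf_n\|^2=\frac1{N_n}\sum_{l=1}^{N_n}\langle u_{n,l}|V^2|u_{n,l}\rangle
\le\frac1{N_n}\sum_{j=1}^{N_n}s_j(V)^2\le c^2\,256^{-n}.
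\label{eq:kyfan}
\end{equation}
Hence $\sum_n8^n\|(H_0+V-\omega_n)f_n\|$ has expectation at most $1+c$.
It is almost surely finite, which implies Eq.~(\ref{eq:quiet}).

For (b), Eq.~(\ref{eq:uniform}) provides a unit vector $f_n\in\mathcal L_n$, orthogonal to $f_1,\dots,f_{n-1}$, with $\|Vf_n\|\le16^{-n}$ for all $V\in K_n$.
\end{proof}

\subsection{Step (iii) -- creation of a full continuum}

Let $\VV\neq\VV_1$ and $0<\sigma\le1$.
On an auxiliary Hilbert space, let $A=\bigoplus_{m\ge1}A_m$, where $A_m$ is multiplication by $E$ on $L^2(1/m,m+1)$.
This operator has a full continuum.
We apply (R1) to each $A_m$ with a perturbation of $\VV$-norm at most $2^{-m-1}\sigma<1/m$.
Taking the direct sum, we obtain
\begin{equation}
A=\sum_{n\ge1}\omega_n\kb{v_n}{v_n}+G,\qquad\omega_n>0,\qquad\|G\|_\VV\le\sigma/2 ,
\label{eq:A}
\end{equation}
where $\{v_n\}$ is an orthonormal basis.
For an orthonormal sequence $f_n$ of physical states, we define
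\begin{equation}
W=JGJ^\dagger,\qquad J=\sum_n\kb{f_n}{v_n}.
\label{eq:W}
\end{equation}
Since $J$ is an isometry, $W\in\VV$ and $\|W\|_\VV\le\sigma/2$.\footnote{The truncations of $G$ to $v_1,\dots,v_n$ converge to $G$ in the norm of $\VV$. For the random sequence of Lemma \ref{lem:states}(a), $W$ is thus a uniform limit of random potentials with finitely many values, and it defines a Borel measure on $\VV$.}

\begin{lemma}
\label{lem:create}
Let $f_n$ be orthonormal states in the domain of $H_0$ that satisfy Eq.~{\rm(\ref{eq:quiet})} with the $\omega_n$ of Eq.~{\rm(\ref{eq:A})}.
Then $H_0+V+W$ has a full continuum.
\end{lemma}

\begin{proof}
Lemma \ref{lem:prescribe} gives $S\in\VV_1$ with $(H_0+V+S)f_n=\omega_nf_n$.
The closed span of the $f_n$ reduces both $H_0+V+S$ and $W$.
By Eq.~(\ref{eq:A}), the restriction of $H_0+V+S+W$ to this span is unitarily equivalent to $A$.
Hence $H_0+V+S+W$ has a full continuum.
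Removing the trace class term $S$ preserves it.
\end{proof}

We can now prove Theorem \ref{thm:noise}, assuming $\sigma\le1$ without loss of generality.
Take $\omega_n$ from Eq.~(\ref{eq:A}), the random $f_n$ from Lemma \ref{lem:states}(a), and $W$ from Eq.~(\ref{eq:W}).
Take $Z$ independent of $W$, with trace norm at most $\sigma/2$, and put
\begin{equation}
U=W+Z .
\end{equation}
The law of $U$ does not depend on $V$.
For each $V$ with $s_j(V)=O(\tau_j)$, Lemmas \ref{lem:states} and \ref{lem:create} show that $H_0+V+W$ almost surely has a full continuum.
Lemma \ref{lem:decay}, applied for fixed $W$, gives property (AC). \qed

\section{Rarity and generality of BIC}
\label{sec:generality}

We are now ready to compare bound states at positive and negative energies.

\begin{theorem}
\label{thm:class}
Let $\VV$ be an invariant class.
\begin{itemize}
\item[\rm(a)] Suppose $\VV\neq\VV_\infty$.
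For almost every $V\in\VV$, the Hamiltonian $H_0+V$ has property {\rm(AC)} and infinitely many negative energy bound states.
\item[\rm(b)] Suppose $\VV=\VV_\infty$.
None of the following four properties of $H_0+V$ defines a null set:
\begin{enumerate}
\item[\rm1.] it has a complete set of bound states, with BIC energies dense in $(0,\infty)$;
\item[\rm2.] it has property {\rm(AC)}, and hence no BIC;
\item[\rm3.] it has infinitely many negative energy bound states;
\item[\rm4.] it has no negative energy bound state.
\end{enumerate}
\end{itemize}
In particular, the potentials with a BIC form a null set if and only if $\VV\ne\VV_\infty$.
\end{theorem}

\subsection{Negative energy bound states}
\label{sec:negative}

Suppose that $V$ is compact and that Eq.~(\ref{eq:quiet}) holds with $\omega_n=0$ for $n\ge n_0$.
Define the trace class potential
\begin{equation}
W_-=-\sum_{n\ge1}2^{-n}\kb{f_n}{f_n}.
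\label{eq:Wminus}
\end{equation}
For $m,n\ge n_0$ we have $|\langle f_m|H_0+V|f_n\rangle|\le\min(8^{-m},8^{-n})\le8^{-(m+n)/2}$.
For a finite sum $\psi=\sum_{n\ge n_0}\alpha_nf_n$, the Schwarz inequality and $\sum_{n\ge1}4^{-n}=1/3$ then give
\[
\langle\psi|H_0+V+W_-|\psi\rangle
\le\Big(\sum_n8^{-n/2}|\alpha_n|\Big)^2-\sum_n2^{-n}|\alpha_n|^2
\le-\frac23\sum_n2^{-n}|\alpha_n|^2 .
\]
The energy is thus negative on a subspace of infinite dimension.
Since the essential spectrum is $[0,\infty)$, the min-max principle shows that $H_0+V+W_-$ has infinitely many negative eigenvalues.

\subsection{Rarity of BIC -- proof of point (a)}

Let $\VV\neq\VV_\infty$.
By Eq.~(\ref{eq:rate}), every $V\in\VV$ satisfies $s_j(V)=O(\tau_j)$ with the same sequence $\tau_j=1/\Phi(j)\to0$.

Consider the set where (AC) fails.
If $\VV\neq\VV_1$, the noise of Theorem \ref{thm:noise} verifies Eq.~(\ref{eq:null}) for this set.
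If $\VV=\VV_1$, every $H_0+V$ already has a full continuum, and the noise $Z$ does so by Lemma \ref{lem:decay}.

Next consider the set with only finitely many negative eigenvalues.
Take the random sequence of Lemma \ref{lem:states}(a) with $\omega_n=0$.
By Sect.~\ref{sec:negative}, the noise $W_-$ verifies Eq.~(\ref{eq:null}) for this set.
The union of the two null sets is null. \qed

\subsection{Generality of BIC -- proof of point (b)}

Let $\mu$ be any Borel probability measure on $\VV_\infty$, carried by increasing compact sets $K_m$ with $\mu(K_1)>0$.
For each of the four properties, we must find $V\in\VV_\infty$ such that $H_0+V+U$ has that property with positive $\mu$-probability.

For property 1, we take any $V_0$ with a BIC from Lemma \ref{lem:prescribe} and apply Theorem \ref{thm:robust}(b) with $I=\RR$.

For property 2, we use the fixed sequence of Lemma \ref{lem:states}(b) in Eq.~(\ref{eq:W}).
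By Lemma \ref{lem:create}, $H_0+U+W$ has a full continuum for every $U\in\bigcup_mK_m$.
By Lemma \ref{lem:decay} and Fubini's theorem, there is a realization of $Z$ for which $H_0+U+W+Z$ has property (AC) for $\mu$-almost every $U$.
We take $V=W+Z$.

For property 3, we take $V=W_-$, built from the fixed sequence of Lemma \ref{lem:states}(b) with $\omega_n=0$.

For property 4, Eq.~(\ref{eq:uniform}) gives increasing finite rank projections $\Pi_n$ with $\|U-\Pi_nU\Pi_n\|\le2^{-n}$ on $K_1$.
In the expansion
\[
U=\Pi_1U\Pi_1+\sum_{n\ge1}\big(\Pi_{n+1}U\Pi_{n+1}-\Pi_nU\Pi_n\big),
\]
the $n$th term of the sum is bounded below by $-2^{1-n}\Pi_{n+1}$.
The compact potential
\[
V=\Big(\max_{U\in K_1}\|U\|\Big)\Pi_1+\sum_{n\ge1}2^{1-n}\Pi_{n+1}
\]
therefore satisfies $H_0+V+U\ge0$ for all $U\in K_1$. \qed

\subsection{Classes with ordinary scattering theory}

The potentials of Ref.~\cite{KT} are assumed to have a M{\o}ller wave operator.
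For classes of such potentials, unitary invariance is not needed and step (i) alone decides the question.

\begin{proposition}
\label{prop:moller}
Let $\VV$ be a real separable Banach space of potentials, continuously embedded in the bounded operators.
Suppose that it contains all $B_{ij}=\kb{b_i}{b_j}+\kb{b_j}{b_i}$ for some orthonormal basis $\{b_j\}$, and that the M{\o}ller operator exists for every $V\in\VV$.
Then $H_0+V$ has property {\rm(AC)} for almost every $V\in\VV$, while the potentials with a negative energy bound state do not form a null set.
\end{proposition}

\begin{proof}
The M{\o}ller operator makes a part of $H_0+V$ unitarily equivalent to $H_0$, so $H_0+V$ has a full continuum.
Choose $c_j=2^{-j}/(1+\max_{i\le j}\|B_{ij}\|_\VV)$.
Then $c_ic_j\|B_{ij}\|_\VV\le2^{-i-j}$.
The series $\kb gg=\frac12\sum_{i,j}c_ic_j\xi_i\xi_jB_{ij}$ and the series (\ref{eq:Z}) therefore converge uniformly in $\VV$.
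Thus $Z$ is a noise in $\VV$, and Lemma \ref{lem:decay} gives the first claim.

For large $t$, the potential $-t\kb{b_1}{b_1}$ has a simple isolated negative eigenvalue.
By (R5) it persists on an open set, which is not null.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Optimality of the robust design}

Theorem \ref{thm:robust} has three limitations, and none of them can be removed.

First, $V$ is compact but obeys no stated decay rate.
Given an invariant class $\VV'\ne\VV_\infty$, Eq.~(\ref{eq:rate}) and Theorem \ref{thm:noise} provide an arbitrarily weak noise under which every $V\in\VV'$ almost surely loses all its BICs.
The design therefore cannot be carried out in $\VV'$.

Second, the design gives up the scattering states with energies in $I$.
Its BICs are embedded in the essential spectrum, which is pure point there.
The set $I$ can be made small by reducing $\Delta$, at the price of a smaller tolerance in point (c).
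Some set of energies of positive measure must, however, be given up.
Otherwise $H_0+V$ has a full continuum, and the noise $Z$ removes every BIC by Lemma \ref{lem:decay}.

Third, the conclusions are probabilistic.
For any compact $V$, Theorem \ref{thm:noise} with $\tau_j=s_j(V)+1/j$ gives arbitrarily small $U$ for which $H_0+V+U$ has no BIC.
Thus (b) cannot hold for every $U$.
By the closedness shown in Sect.~\ref{sec:pointc}, Eq.~(\ref{eq:close}) then fails on a nonempty open subset of $\{\|U\|<\Delta/4\}$.
For $\mu$ of full support, the exceptional set in (c) therefore has positive measure.

\subsection{Comparison with existing theories}

The construction of Ref.~\cite{KT} is our starting point, and nothing above affects it.
The two conclusions drawn from it do change.
\begin{itemize}
\item In Sect.~7.1 of Ref.~\cite{KT}, potentials are arranged on lines along which the energy of a bound state $\phi$ varies, and half of each line supports a BIC.
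The direction $\kb\phi\phi$ of such a line depends on the potential, whereas the noise in Eq.~(\ref{eq:null}) does not.
The pairing of half-lines therefore gives no information on measure.
By Theorem \ref{thm:class} and Proposition \ref{prop:moller}, the claim of equal abundance fails in every class considered here except $\VV_\infty$.
There it holds in the sense that both kinds of bound states are neither null nor almost sure.
\item The robustness against every small perturbation, suggested in Sect.~10.1.2 of Ref.~\cite{KT}, holds for no compact potential.
Theorem \ref{thm:robust} gives a form of it that is true.
\end{itemize}

Compared with Refs.~\cite{AHS,AHM}, Theorem \ref{thm:class} is global and assumes no limiting absorption principle.
Compared with Ref.~\cite{Simon95}, it shows that the typical spectrum in $\VV_2$ changes from singular continuous to absolutely continuous when category is replaced by measure.
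The closest measure-theoretic result that we know is due to Darji et al.\ \cite{Darji}.
They proved that a conjugacy class in the unitary group is Haar null unless it is that of a multishift, which has Lebesgue spectrum.
Their statement concerns single conjugacy classes, and it does not determine the spectrum of almost every operator.

Several of our tools have earlier sources.
\begin{itemize}
\item Lemma \ref{lem:decay} is a variant of the spectral averaging arguments of Refs.~\cite{SW,Howland91,JL}.
Liaw, Saksman and Treil \cite{LST} recently extended such averaging to general positive perturbations.
It moves singular spectrum off a given set of measure zero, but does not by itself remove it.
\item Section \ref{sec:pointb} follows the approach of Howland \cite{Howland87}, who applied the Simon--Wolff criterion to perturbations that are small on the eigenstates of a dense point spectrum.
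Following one eigenvalue by excluding resonances is also a known method; see, e.g., Ref.~\cite{DSV}.
\item Property 4 in Theorem \ref{thm:class} is the operator analogue of the fact that the positive cone is not Haar null in $c_0$, although it is Haar null in $\ell_p$ \cite{Banakh}.
\end{itemize}
To our knowledge, Theorems \ref{thm:robust}--\ref{thm:class} are new.
The main new step is the random choice in Eq.~(\ref{eq:kyfan}).
Together with Eq.~(\ref{eq:W}), it creates a continuum without any knowledge of $V$ beyond the decay rate of its singular values.

\section{Summary}
\label{sec:summary}

We have determined the abundance of BICs in all invariant classes of nonlocal potentials.
If the class is not $\VV_\infty$, almost every potential has a purely absolutely continuous positive spectrum and infinitely many negative energy bound states.
In $\VV_\infty$, neither the presence nor the absence of either kind of bound state is negligible.

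The dichotomy rests on two constructions.
When the decay rate of the potential is fixed first, one weak noise destroys all BICs.
When the law of the noise is fixed first, one potential keeps exact BICs near any prescribed ones.
Classes that are neither unitarily invariant nor covered by Proposition \ref{prop:moller}, such as those defined by a slow power decay in $r$, are not treated here.

\appendix

\section{Existing results used in the proofs}
\label{app:known}

Throughout, $H$ is a self-adjoint operator on a separable Hilbert space.

\paragraph{(R1) Weyl--von Neumann--Kuroda theorem \cite{Kuroda,Kato}.}
If $\VV\neq\VV_1$ is an invariant class and $\epsilon>0$, there is $Y\in\VV$ with $\|Y\|_\VV\le\epsilon$ such that $H+Y$ has an orthonormal basis of eigenstates.

\paragraph{(R2) Weyl and Kato--Rosenblum theorems \cite{Kato}.}
A relatively compact Hermitian perturbation leaves the essential spectrum unchanged.
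If $S\in\VV_1$, the absolutely continuous parts of $H$ and $H+S$ are unitarily equivalent.

\paragraph{(R3) Rank one perturbations \cite{SW,TraceIdeals}.}
Let $g\neq0$, let $\nu_t$ be the spectral measure of $g$ for $H+t\kb gg$, and let $B$ be a Borel set.
\begin{itemize}
\item[(a)] If the absolutely continuous part of $\nu_0$ has a positive density almost everywhere on $B$, then $\nu_t$ is absolutely continuous on $B$ for almost every $t$.
\item[(b)] If $g\in\Ran(H-E)$ for almost every $E\in B$, then $\nu_t$ is pure point on $B$ for almost every $t$.
\end{itemize}
These local forms follow from the Aronszajn--Donoghue theorem.
For $t\ne0$, it states that the singular part of $\nu_t$ is carried by the set where $\langle g|(H-E-{\rm i}0)^{-1}|g\rangle=-1/t$.
It also states that the continuous part is carried by the set where $\int(x-E)^{-2}{\rm d}\nu_0(x)=\infty$.
In each case, the hypothesis confines the unwanted part of $\nu_t$ in $B$ to a set $B'$ with $|B'|=0$ that does not depend on $t$.
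The averaging formula $\int\nu_t(B')\,{\rm d}t=|B'|$ then removes it for almost every $t$.

\paragraph{(R4) Measurability \cite{CL}.}
For a Borel set $B$, the projections onto the pure point, absolutely continuous and singular continuous subspaces of $H+V$ for $B$ are weakly Borel measurable functions of the potential $V$.

\paragraph{(R5) Isolated eigenvalues \cite{Kato}.}
Let $H\psi=a\psi$ with $\|\psi\|=1$, where $a$ is simple and at distance at least $\gamma$ from the rest of the spectrum.
Let $U$ be Hermitian with $\|U\|\le u\le\gamma/3$.
Then $H+U$ has a simple eigenvalue $a'$, at distance at least $\gamma/3$ from the rest of its spectrum, and a normalized eigenstate $\psi'$ with
\[
|a'-a|\le u,\qquad\|\psi'-\psi\|\le3u/\gamma .
\]
We check the constants.
For $0\le t\le1$, the spectrum of $H+tU$ lies within $u$ of that of $H$.
The spectral projection for the disk $|z-a|<\gamma/2$ is therefore continuous in $t$ and has rank one.
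The rest of the spectrum of $H+U$ is at distance at least $2\gamma/3$ from $a$.
Since $\|(H+U-a)\psi\|\le u$, the component of $\psi$ orthogonal to $\psi'$ has norm at most $3u/(2\gamma)$.
With the phase chosen so that $\langle\psi'|\psi\rangle\ge0$, the distance $\|\psi'-\psi\|$ is at most $\sqrt2$ times this bound.

\end{document}
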